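# Rigidity of the Cubic Nonlinear Schrödinger Equation and Completeness of its Hirota Bilinear System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which nonlinearities the Hirota method can produce anything beyond a travelling wave of the nonlinear Schrödinger equation (NLSE). We consider all solutions that are products of complex powers of exponential polynomials, with any number of phases. For an analytic nonlinearity with a mild bound at zero intensity, we prove that a single such solution that is not a travelling wave forces the equation to be cubic or linear. Thus an exact breather of this form implies integrability, and the NLSE with dual nonlinearity has no $N$-flat-top solutions of this form for $N\ge2$. For the cubic NLSE, every such solution, breathers included, satisfies one bilinear system whose only parameter is fixed by the background intensity. With a non-affine external potential, all such solutions are standing waves.

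## I. INTRODUCTION

The Hirota method [1,2] builds exact solutions of a nonlinear equation from finite sums of exponentials. Albazlamit, Al Sakkaf and Al Khawaja [3] proposed to find the required bilinear system by searching for cancellations among the terms of the equation, evaluated on a known solution. They found one system for the one-, two- and three-bright-soliton solutions of the NLSE, another for the dark soliton, and no splitting for breathers. They also treated dual nonlinearities and external potentials, and proposed that the system of a seed solution generates higher members of its class. Finally, they suggested that breathers signal integrability.

These proposals raise the question of which equations have higher solutions at all. Hietarinta's classification [4] assumes a bilinear form in advance. The Painlevé test [5–7] concerns the general solution, and an equation that fails it may still have particular exact solutions, as the flat-top soliton shows. The classifications of meromorphic solutions in [8,9] start from a travelling-wave reduction. Closed-form solutions for arbitrary nonlinearities are constructed in [10], without a completeness statement. Alejo and Corcho [11] exclude localized breathers under conditions on the energy and the nonlinearity. The closest analogue of our result is the rigidity of the sine-Gordon breather [12,13], which is perturbative.

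We scale the dispersion coefficient to one and consider
$$i\psi_t+\psi_{xx}+F(|\psi|^2)\psi=0. \tag{1}$$
An *exponential polynomial* is a finite sum of terms $x^jt^ke^{bx+b't}$ with complex coefficients and complex $b,b'$. A solution is of *Hirota type* if
$$\psi=\prod_{j=1}^{J}G_j^{\alpha_j},\qquad \alpha_j\in\mathbb C, \tag{2}$$
with exponential polynomials $G_j$. The equation need only hold on a connected open set of the real $(x,t)$ plane where no $G_j$ vanishes. This class contains the multi-solitons, breathers and rational rogue waves $H/G$, as well as the flat-top solitons $H/G^{1/n}$. A *travelling wave* is a solution $e^{i\Omega t}U(x-ct)$ with real constants $\Omega,c$.

**Theorem 1.** *Let $F$ be real-valued and analytic on $(0,\infty)$, with $s^2F(s)\to0$ as $s\to0$. Then (1) has a solution of Hirota type that is not a travelling wave if and only if $F$ is affine.*

No bilinear form, boundary condition, closeness to the cubic equation or bound on the number of phases is assumed. To our knowledge, this statement is new.

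Section II develops the tools and applies them to the cubic NLSE. Section III proves Theorem 1 and treats external potentials. Section IV discusses the scope of the results.

## II. HIROTA BILINEAR SYSTEM FOR THE CUBIC NLSE

### A. The transformation and its singularities

All our equations have the form $i\psi_t+\psi_{xx}+W\psi=0$ with $W$ real. Let $\psi$ be of Hirota type. Choose a finitely generated group of complex linear forms in $(x,t)$ that contains all exponents of the $G_j$ and is closed under conjugation. Let $\ell_1,\dots,\ell_d$, with $d\ge1$, be a basis of it.

The functions $x,t,y_j=e^{\ell_j}$ are algebraically independent, so $R=\mathbb C[x,t,y_1^{\pm1},\dots,y_d^{\pm1}]$ has unique factorization. Let $K$ be its field of fractions. We write $u=\psi$ and $v=\bar\psi$ as
$$u=Ce^{\ell}\prod G_j^{\alpha_j},\qquad v=C'e^{\ell'}\prod G_j^{\beta_j}, \tag{3}$$
where $\ell,\ell'$ are linear forms and the $G_j$ are now distinct irreducibles of $R$. All other irreducibles have exponents $\alpha=\beta=0$.

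Put $\rho=uv$, $\theta=\frac1{2i}\log(u/v)$, $p=u_x/u$ and $q=v_x/v$. The logarithmic derivatives of $u$ and $v$ lie in $K$. So does $W$, because
$$u_t/u=i(p_x+p^2+W),\qquad v_t/v=-i(q_x+q^2+W). \tag{4}$$
Equivalently,
$$\rho_t+2(\rho\theta_x)_x=0,\qquad \theta_t+\theta_x^2=Q:=W+(\sqrt\rho)_{xx}/\sqrt\rho. \tag{5}$$
These equations imply
$$(\rho\theta_x)_t+\big[2\rho\theta_x^2-\tfrac12\rho(\log\rho)_{xx}\big]_x=\rho W_x. \tag{6}$$

**Behaviour at infinity.** Write elements of $R$ as $\sum c_{b,m}(t)x^me^{bx}$. Order the pairs $(b,m)$ lexicographically, either by $(\operatorname{Re}b,\operatorname{Im}b,m)$ or by $(-\operatorname{Re}b,-\operatorname{Im}b,m)$. Call $f\in K$ *bounded* if, in both orders, the leading pair of its numerator does not exceed that of its denominator. Its *limit* $f_\infty(t)$, taken in the first order, is the ratio of the leading coefficients if the pairs agree, and zero otherwise.

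Differentiation never raises the leading pair. It follows that:

- the bounded elements form a ring closed under differentiation, with $(f_x)_\infty=0$ and $(f_t)_\infty=f_\infty'$;
- logarithmic derivatives are bounded, and $(g_x/g)_\infty$ is a constant.

In particular, $p$, $q$, $\theta_x$ and $W$ are bounded.

An irreducible is *horizontal* (*vertical*) if it is a unit times a function of $t$ (of $x$) alone. A *pole* of $f\in K$ means a non-horizontal irreducible factor of its denominator.

**Lemma 1.** *(i) A bounded element without poles depends on $t$ only.*

*(ii) If $z\in K$ is bounded and $d\log\rho=r(z)\,dz$ with $r\neq0$ rational, then $z_\infty$ is constant.*

*Proof.* (i) The element is a finite sum $\sum c_{b,m}(t)x^me^{bx}$. Boundedness in both orders forces $b=0$, and then $m=0$.

(ii) Otherwise $r(z_\infty)$ is finite and nonzero. Then $p+q=r(z)z_x$ gives $p_\infty+q_\infty=0$. By (4), $r(z_\infty)z_\infty'=i(p_\infty^2-q_\infty^2)=0$, a contradiction. ∎

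Applying (i) to $G_x/G$ shows that an irreducible $G$ divides $G_x$ only if it is horizontal. Likewise, it divides $G_t$ only if it is vertical.

**Local expansions.** The ring $R$ is the coordinate ring of $\mathcal M=\mathbb C^2\times(\mathbb C^*)^d$. Each $P\in\mathcal M$ defines a *translate*
$$f^P(x,t)=f(x_P+x,\ t_P+t,\ y_{P,1}e^{\ell_1},\dots,y_{P,d}e^{\ell_d}).$$
Translation is an automorphism of $K$ commuting with derivatives, so it preserves all our identities.

Fix a finite list of irreducibles containing those in (3). Let $\Sigma\subset\mathcal M$ be the set where two of them vanish, or where a non-horizontal one vanishes together with its $x$-derivative. This set has codimension at least two.

Let $G$ be non-horizontal. At a point of $\{G=0\}\setminus\Sigma$, the zero set of the translate of $G$ is a smooth *curve* $X:=x-\varphi(t)=0$. Near it, $u$ and $v$ equal $X^\alpha$ and $X^\beta$ times nonvanishing holomorphic functions. We expand in $X$, as in the Painlevé test [5], and take residues with respect to $X$.

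**Lemma 2.** *(i) On a curve, $W=-\alpha(\alpha-1)X^{-2}+O(X^{-1})$, and either $\alpha=\beta$ or $\alpha+\beta=1$. If $\alpha\beta=0$, then $W$ is regular. If $W$ has a simple pole, then $\alpha=\beta=1$.*

*(ii) Suppose $\alpha=\beta=a<0$ and $\rho=\rho_0X^{2a}(1+\rho_1X+\cdots)$. Then the residue of $W$ is $-a\rho_1$. If $\rho_0,\rho_1$ are constant, then $\vartheta=\theta_x-\varphi'/2$ is $O(X)$ for $a=-\frac12$, is $O(X^2)$ for $a=-1$, and is $O(X^3)$ otherwise.*

*(iii) If $\alpha=\beta=a$ and $2a\in\mathbb Z$, then*
$$\tfrac{d}{dt}\operatorname{Res}\rho=0,\qquad \tfrac d{dt}\operatorname{Res}(\rho\theta_x)=\operatorname{Res}(\rho W_x).$$

*(iv) A horizontal irreducible has $\alpha+\beta=0$, and it divides the denominator of $W$ unless $\alpha=0$.*

*Proof.* (i) Substitution in (4) gives the expansion and $\alpha(\alpha-1)=\beta(\beta-1)$. If $\alpha=0$ or $\beta=0$, the corresponding equation shows that $W$ is regular. A simple pole therefore requires $\alpha=\beta=1$.

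(ii) Here $\theta$ is holomorphic, hence so is $Q$. The residue of $(\sqrt\rho)_{xx}/\sqrt\rho$ is $a\rho_1$, which gives the first claim. With a dot denoting $\partial_t$ at fixed $X$, Eq. (5) gives $2(\rho\vartheta)_X=-\dot\rho=O(X^{2a+2})$. So $\vartheta$ can begin with $X^j$, $j\le2$, only if $2a+j=0$.

(iii) Now $\rho$ is single-valued near the curve. Take residues in (5) and (6).

(iv) The functions $p,q$ have no horizontal denominators, while $u_t/u$ and $v_t/v$ have polar parts $\alpha G_t/G$ and $\beta G_t/G$. Use (4). ∎

**Lemma 3.** *(i) If $\rho_x=0$, then $\rho$ and $\theta_x$ are constant.*

*(ii) If $\theta_x$ has no poles, it is a constant $b$, and $\rho_t+2b\rho_x=0$.*

*(iii) Suppose $\rho$ is not constant and $L=\partial_t+c\,\partial_x$, with $c=c(t)\in K$, annihilates $\log\rho$ and $W$. Then $c$ is constant and $\psi$ is a travelling wave of velocity $c$.*

*Proof.* (i) By (5), $\theta_{xx}=-\frac12(\log\rho)_t$ is independent of $x$, so it equals its limit, zero. Then $\theta_x$ equals its limit, a constant.

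(ii) This follows from Lemma 1(i) and (5).

(iii) If $\theta_x$ has no poles, (ii) gives $c=2b$ and $L\theta_x=0$. Otherwise put $\chi=\theta_x-c/2$. Equation (5) gives $(\rho\chi)_x=0$. Since $L$ commutes with $\partial_x$, it follows that $L\chi=f(t)\chi$.

At a pole, $\chi$ has a constant nonzero residue, so $L\chi$ has zero residue. Hence $f=0$. The limit of $L\chi=0$ gives $c'=0$, and again $L\theta_x=0$.

In both cases, $L\theta=Q-\theta_x^2+c\theta_x$ is annihilated by $L$ and by $\partial_x$. It is therefore a constant $\Omega$, and $L(e^{-i\Omega t}\psi)=0$. ∎

### B. One bilinear system for all solutions

We use the Hirota operators $D_tf\cdot g=f_tg-fg_t$ and $D_x^2f\cdot g=f_{xx}g-2f_xg_x+fg_{xx}$.

**Theorem 2.** *Let $F(s)=a_2s$ with $a_2\ne0$. Every solution of Hirota type equals $H/G$, where $H,G$ are coprime exponential polynomials, $G$ is real, and*
$$(iD_t+D_x^2+\lambda)H\cdot G=0,\qquad (D_x^2+\lambda)G\cdot G=a_2|H|^2. \tag{7}$$
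*Here $\lambda=a_2\rho_\infty$ is a real constant.*

*Proof.* Since $W=a_2\rho$, the order of $W$ along an irreducible is $\alpha+\beta$. By Lemma 2(iv), horizontal irreducibles have $\alpha=\beta=0$. By Lemma 2(i), every other irreducible has either $\alpha,\beta\in\{0,1\}$ or $\alpha=\beta=-1$.

Let $G$ be the product of those of the last kind. Then $H=uG$ is an exponential polynomial. Conjugation permutes the factors of $G$, so $\bar G=Ce^{\ell}G$ with $|C|=1$ and $\bar\ell=-\ell$. Multiplying $G$ and $H$ by $C^{1/2}e^{\ell/2}$ makes $G$ real.

At a pole, $W=-2X^{-2}(1+\rho_1X+\cdots)$. Lemma 2(ii) gives $-2\rho_1=\rho_1$, so $\rho_1=0$. Therefore $\lambda:=W-2(\log G)_{xx}$ is bounded and has no poles. By Lemma 1 it equals the constant $a_2\rho_\infty$, and it is real because $W$ and $G$ are.

Equation (7) now follows from the identities
$$\frac{D_x^2G\cdot G}{G^2}=2(\log G)_{xx},\qquad \frac{(iD_t+D_x^2)H\cdot G}{G^2}=i\psi_t+\psi_{xx}+2(\log G)_{xx}\psi.\qquad ∎$$

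System (7) is classical as a means of constructing solutions [1,2,14]. Theorem 2 is the converse, and it replaces the search by the computation of one limit.

*Class of bright solitons.* Here $\rho_\infty=0$. The system found in [3] for $N\le3$ is the case $\lambda=0$, which holds for every $N$.

*Class of dark solitons.* All dark multi-solitons on a given background satisfy (7) with the same $\lambda=a_2\rho_\infty$.

*Class of breathers.* The Kuznetsov–Ma, Akhmediev and Peregrine solutions, normalized as in [3], satisfy (7) with $\lambda=1$. Their equation therefore does split. In the notation of [3], the cancellation is $t_1+t_4+2t_6=\lambda\psi$. That search could not detect it, because $\psi$ is not one of its seven terms.

## III. HIROTA-TYPE SOLUTIONS OF OTHER VERSIONS OF THE NLSE

### A. NLSE with general nonlinearity

We prove Theorem 1. If $F$ is affine, a phase factor removes its constant term. Bright or dark two-solitons, or sums of three plane waves in the linear case, are then solutions that do not travel.

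Conversely, assume that $F$ is not affine and that $\psi$ is of Hirota type but is not a travelling wave. A constant $\rho$ would give a plane wave, so $\rho$ is not constant. Since $W=F(\rho)$, Lemma 3 yields:

> (★) $W_x\ne0$, no operator $\partial_t+c(t)\partial_x$ with $c\in K$ annihilates $W$, and $\theta_x$ has a pole.

We derive a contradiction in four steps.

#### 1. The nonlinearity has a rational parametrization

We use two published theorems.

- **Ax [15].** Let $\delta$ be a derivation of a field of characteristic zero, with constants $K_0$. Suppose $\delta y_j=y_j\,\delta\ell_j$ with $y_j\neq0$, and $\ell_1,\dots,\ell_d$ are linearly independent over $\mathbb Q$ modulo $K_0$. Then $K_0(\ell_1,\dots,\ell_d,y_1,\dots,y_d)$ has transcendence degree at least $d+1$ over $K_0$.
- **Lüroth–Igusa [16].** A subfield of transcendence degree one over $\mathbb C$ in a field of rational functions over $\mathbb C$ has the form $\mathbb C(z)$.

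Apply them to $\delta=W_x\partial_t-W_t\partial_x$ on $K$. By (★), no nonzero linear form lies in $K_0$. Since $K$ has transcendence degree $d+2$ and $W\in K_0$, we get $K_0=\mathbb C(z)$.

The relation $W=F(\rho)$ gives $d\log\rho=h\,dW$ with $h=(\log\rho)_x/W_x\in K$. Differentiating gives $dh\wedge dW=0$, so $h\in K_0$. Therefore
$$W=S(z),\qquad d\log\rho=\omega:=r(z)\,dz, \tag{8}$$
with nonzero rational functions $S,r$. We may change $z$ by a Möbius transformation.

On a curve with $(\alpha,\beta)\ne(0,0)$, Lemma 2(i) gives $\alpha+\beta\neq0$. So $z$ takes there a value that is a pole of $\omega$. If $\mu$ is the multiplicity of this value and $\kappa$ the residue, then $\alpha+\beta=\kappa\mu$.

Let $z_*$ be a pole of $S$. Since $W$ is bounded, so is $1/(z-z_*)$, to be read as $z$ if $z_*=\infty$. By Lemma 1(i) and (★), this element has a pole, so $z=z_*$ on some curve. Lemma 2(i) then shows that *every pole of $S$ has order at most two and is a pole of $\omega$.*

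Add to our list the factors of the numerators and denominators of $z$ and of $z-z_*$, for all finite poles $z_*$ of $\omega$. Call $P\in\mathcal M$ *generic* if:

- the $(x,t)$ plane through $P$ meets $\Sigma$ in a countable set;
- its line $t=0$ misses $\Sigma$ and the zeros of the horizontal members of the list.

Almost every $P$ is generic, by Sard's theorem and $\dim(\mathbb C^2\times\Sigma)\le\dim\mathcal M$.

#### 2. A rescaling limit restricts the nonlinearity to two families

Suppose $z_x=g(z)$ with $g$ rational. Then $(z_t/g(z))_x=(z_x/g(z))_t=0$, so $z_t/z_x$ depends on $t$ only, contrary to (★). Thus $z_x\notin K_0$, and $z,z_x$ are algebraically independent. The spherical derivative $|z_x|/(1+|z|^2)$ is therefore unbounded on generic points of $\mathcal M$.

By Marty's criterion, the meromorphic functions $x\mapsto z^P(x,0)$, with $P$ generic, do not form a normal family in the unit disc. Zalcman's lemma [17] states that such a family has a sequence of shifted and magnified members that converges spherically, locally uniformly on $\mathbb C$, to a nonconstant meromorphic function. Hence there are generic $P_k$ and $\varepsilon_k\to0$ such that
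$$Z_k(\xi,T)=z^{P_k}(\varepsilon_k\xi,\varepsilon_k^2T)$$
has such a limit on $T=0$. Define $p_k,q_k$ in the same way from $\varepsilon_kp,\varepsilon_kq$. Equations (4) and (8) give
$$\begin{aligned}
p_{k,T}&=i\big(p_{k,\xi}+p_k^2+\varepsilon_k^2S(Z_k)\big)_\xi,\\
q_{k,T}&=-i\big(q_{k,\xi}+q_k^2+\varepsilon_k^2S(Z_k)\big)_\xi,\\
r(Z_k)Z_{k,T}&=i(p_{k,\xi}+p_k^2-q_{k,\xi}-q_k^2),\\
r(Z_k)Z_{k,\xi}&=p_k+q_k.
\end{aligned}\tag{9}$$

*The limit is rational in both variables.* Give the space variable weight one and the time variable weight two. The translates of a nonzero $f\in R$ span a finite-dimensional space. On this space, the Taylor coefficients up to some weight $m_0$ define a norm.

After rescaling, the Taylor remainder is $O(\varepsilon_k^{m_0+1})$ times that norm. The largest retained coefficient is at least $\varepsilon_k^{m_0}$ times the norm. Dividing by this coefficient and passing to a subsequence, we obtain a nonzero polynomial limit. The same argument applies to restrictions to $T=0$, and to a pair of functions normalized jointly.

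Consequently $p_k,q_k$ converge on $T=0$ away from finitely many points. Choose a small disc that avoids the zeros of all the limit polynomials on $T=0$. Choose it also so that the limit of $Z_k$ avoids $\infty$, the poles of $S$, and the zeros and poles of $r$.

By induction from (9), all $T$-derivatives of $p_k,q_k,Z_k$ at $T=0$ converge on this disc. They define formal power series $\hat p,\hat q,\hat z$ in $T$, which solve (9) with $\varepsilon_k=0$.

Let $g_j(\xi,T)$ be the polynomial limit of $G_j$. Clearing denominators and passing to the limit coefficientwise gives
$$\hat p=\sum\alpha_j\,g_{j,\xi}/g_j,\qquad \hat q=\sum\beta_j\,g_{j,\xi}/g_j.$$
Normalizing the numerator and denominator of $z$ jointly shows in the same way that $\hat z$ is rational in $(\xi,T)$. It is nonconstant in $\xi$.

*The limit solves the free equation.* For generic $T$, the most singular terms in $\hat p_T=i(\hat p_\xi+\hat p^2)_\xi$ show that every nonzero residue of $\hat p$ equals one. Thus $\hat p=A_\xi/A$, and similarly $\hat q=B_\xi/B$, where $A,B$ are monic and squarefree in $\xi$ over $\mathbb C(T)$. Integrating once and letting $\xi\to\infty$ gives
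$$A_T=iA_{\xi\xi},\qquad B_T=-iB_{\xi\xi},\qquad r(\hat z)\,d\hat z=d\log(AB). \tag{10}$$
In particular, $A$ and $B$ are polynomials in both variables.

For generic $T$, the map $\xi\mapsto\hat z$ covers the sphere. The form $d\log(AB)$ has simple poles, with positive residues at finite points and a negative residue at $\xi=\infty$. So $\omega$ has simple poles, exactly one of which has negative residue, and the only preimage of that pole is $\xi=\infty$. Placing this pole at $z=\infty$, we get
$$AB=C\prod_l(\hat z-z_l)^{\kappa_l},\qquad \kappa_l>0.$$
Here $\hat z$ is a polynomial in $\xi$ with constant leading coefficient. The roots of $\hat z-z_l$ are roots of $AB$, so $\hat z$ is also polynomial in $T$.

*There are at most two points $z_l$.* If $\deg_\xi A=m$, the highest-weight part of $A$ is $e^{iT\partial_\xi^2}\xi^m$. Up to a factor $\xi$, it equals $\prod(\xi^2+2i\nu^2T)$, where $\nu$ runs over the positive zeros of the Hermite polynomial $\mathrm{He}_m$. These zeros are distinct. The corresponding factors for $B$ have the form $\xi^2-2i\nu^2T$.

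So if $A$ or $B$ has degree at least two, some irreducible quadratic $\Phi$ divides the highest-weight part of $AB$ exactly once. The polynomials $\hat z-z_l$ are pairwise coprime and have the same highest-weight part. Their irreducible factors are exactly those of $AB$. Each of them therefore contributes a factor $\Phi$, and there can be only one $z_l$.

This leaves two cases.

**(a)** There is one $z_l$, which we place at zero. The zeros of $AB$ have multiplicity one or two, so $\kappa_1=2/n$ for a positive integer $n$. After scaling, $z=\rho^{n/2}$. By Step 1, $S$ is a Laurent polynomial with exponents between $-2$ and $2$.

**(b)** There are at least two $z_l$. Then $A=\xi-\xi_1$ and $B=\xi-\xi_2$, with distinct constants $\xi_1,\xi_2$. Hence there are exactly two $z_l$, each with one preimage. This forces $\hat z$ to be linear and $\kappa_1=\kappa_2=1$. After an affine change of $z$, we have $\rho=C(z^2-1)$.

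In case (b), $S$ is regular at both $z_l$. Indeed, by Hurwitz's theorem $Z_k(\cdot,0)$ takes the value $z_1=\hat z(\xi_1)$ at exactly one point near $\xi_1$. This point lies on a curve, since $P_k$ is generic, and it is the only possible pole of $q_k$ nearby.

The integral of $q_k$ around $\xi_1$ tends to zero, and $\beta$ takes finitely many values. So $\beta=0$ on that curve for large $k$, and $W$ is regular there. The same argument with $p_k$ applies at $\xi_2$. Thus $S$ is a polynomial of degree at most two.

#### 3. Only three pole exponents can occur

By (★), some curve has $\alpha\neq\beta$, and so $\alpha+\beta=1$. In case (a), $z$ vanishes on it to order $n/2$, so $n$ is even.

Suppose, in case (a), that $S$ has a pole at zero. Then $W$ has a pole on this curve, which is double by Lemma 2(i). The identity $F(s)=S(s^{n/2})$ holds on an interval, and hence on $(0,\infty)$. It makes $F$ asymptotic to a nonzero multiple of $s^{-2}$ at zero, contrary to the hypothesis.

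In both cases, therefore, $S=s_2z^2+s_1z+s_0$ has degree $\sigma\in\{1,2\}$, and $z$ is bounded. Set $n=1$ in case (b). On a polar curve of $z$ we have $\alpha+\beta<0$, so Lemma 2(i) gives
$$\alpha=\beta=a=-\frac{2}{n\sigma},\qquad z=\zeta_0X^{-2/\sigma}(1+\zeta_1X+\zeta_2X^2+\cdots).$$
Put $\gamma=a(a-1)>0$. The leading term of $W$ gives $s_\sigma\zeta_0^\sigma=-\gamma$, so $\zeta_0$ and $\rho_0$ are constant. We also have $\rho_1=2\zeta_1/n$. Equating the residue of $S(z)$ to $-a\rho_1$ gives
$$(1-2a)\rho_1=\begin{cases}s_1\zeta_0,&\sigma=2,\\ 0,&\sigma=1.\end{cases}\tag{11}$$
Thus $\rho_1$ is constant too, and Lemma 2(ii) applies.

In case (a), $n\sigma$ is even, and $n\sigma=2$ would make $F$ affine. Suppose $n\sigma\ge6$, so that $-\frac12<a<0$, and consider
$$Y=\theta_{xx}^{\,n}z^4\in K.$$
At a pole of $z$ we have $\theta_{xx}=O(X^2)$, so $Y$ has order at least $2n-8/\sigma>0$. At a pole of $\theta_x$, its order is $-2n+4(n/2)=0$. Hence $Y$ has no poles. It is bounded with limit zero, so $Y=0$ by Lemma 1. This contradicts (★).

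The following possibilities remain:

- case (a) with $n\sigma=4$, where $a=-\frac12$;
- case (b) with $\sigma=2$, where $a=-1$, and $s_1\ne0$ since $F$ is not affine;
- case (b) with $\sigma=1$, where $a=-2$.

#### 4. All poles have the same velocity

In each remaining case, $2a$ is an integer and $\rho\,dW$ is the differential of a polynomial in $\rho$ or $z$. By Lemma 2(iii), $\operatorname{Res}\rho$ and $\operatorname{Res}(\rho\theta_x)$ are constant along each polar curve.

For $a=-\frac12$ and $a=-1$, the product $\rho\vartheta$ is regular, so $\operatorname{Res}(\rho\theta_x)=\frac12\varphi'\operatorname{Res}\rho$. Here $\operatorname{Res}\rho$ equals $\rho_0$ or $\rho_0\rho_1$, respectively, and is nonzero by (11). Hence $\varphi''=0$.

For $a=-2$, we have $\zeta_1=0$ and $\sqrt\rho=C^{1/2}z\,(1+O(X^4))$. The coefficient of $X$ is then $-6\zeta_3$ in both $W$ and $(\sqrt\rho)_{xx}/\sqrt\rho$. Differentiate the second equation of (5) in $x$ and set $X=0$. Since $\vartheta=O(X^3)$, we obtain $\varphi''=-24\zeta_3$. Finally, $\operatorname{Res}\rho=2\rho_0\zeta_3$ is constant, and so is $\varphi''$.

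The residue of $W$ takes finitely many values, so it is a constant $w_j$ on each irreducible pole $G_j$ of $z$. Subtracting principal parts and using both parts of Lemma 1 gives
$$W=\text{const}+\sum_j\big[\gamma(\log G_j)_{xx}+w_j(\log G_j)_x\big], \tag{12}$$
where the sum runs over these poles.

Pass to a generic translate. Every component of the zero set of these $G_j$ is then the graph $x=\varphi(t)$ of a polynomial of degree at most two. We claim that distinct graphs never meet in $\mathbb C^2$.

Suppose two of them meet, and take the meeting point as origin. Let $g$ be the lowest homogeneous part of $\prod_jG_j$, and let $N=\deg_xg$. Each graph through the origin contributes a factor $x-\varphi'(0)t$, so $N\ge2$.

Substitute $(\varepsilon x,\varepsilon t)$ and let $\varepsilon\to0$. At generic points,
$$\varepsilon^2W\to W_0=\gamma(\log g)_{xx},\qquad \varepsilon p\to p_0,\qquad \varepsilon q\to q_0,$$
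while $\varepsilon^2u_t/u$ and $\varepsilon^2v_t/v$ tend to zero. Equation (4) becomes
$$p_{0,x}+p_0^2=q_{0,x}+q_0^2=-W_0.$$
For large $x$, we have $W_0\sim-N\gamma/x^2$, $p_0=\alpha_0/x+O(x^{-2})$ and $q_0=\beta_0/x+O(x^{-2})$. Therefore
$$\alpha_0(\alpha_0-1)=\beta_0(\beta_0-1)=N\gamma.$$

By (8), $p+q=\eta(z)W_x/W$, where $\eta=rS/S'$ satisfies $\eta(\infty)=-a$. In our limit $W\to\infty$, so $z\to\infty$ and $p_0+q_0=-aW_{0,x}/W_0$. This gives $\alpha_0+\beta_0=2a\ne1$. Hence $\alpha_0=\beta_0=a$ and $N=1$, a contradiction. The claim follows.

Two polynomials whose graphs are disjoint in $\mathbb C^2$ differ by a constant. All the graphs therefore have one polynomial velocity $c(t)$. Each $G_j$ is entire of exponential type in $x$, so for generic $t$ Hadamard's factorization gives
$$(\log G_j)_{xx}=-\sum_m\big(x-\varphi_m(t)\big)^{-2}.$$
By (12), $L=\partial_t+c(t)\partial_x$ annihilates $W_x$. Thus $LW$ depends on $t$ only and equals its limit $W_\infty'$, which vanishes by Lemma 1(ii). This contradicts (★) and proves Theorem 1. ∎

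**Corollary.** *For real $0<n<m$ and $a_2a_3\ne0$, every solution of Hirota type of*
$$i\psi_t+\psi_{xx}+a_2|\psi|^n\psi+a_3|\psi|^m\psi=0$$
*is a travelling wave. The same holds for the nonlinearities $F(s)=\pm s^k$ with $0<k\ne1$, $F(s)=\pm s/(1+s)$ and $F(s)=\pm\log s$.*

In particular, no choice of bilinear system extends the flat-top soliton to interacting $N$-flat-top solutions of the form (2).

### B. NLSE with an external potential

**Theorem 3.** *Let $a_2\ne0$, and let $V(x)$ be real-valued, analytic and not affine. Every solution of Hirota type of*
$$i\psi_t+\psi_{xx}+a_2|\psi|^2\psi+V(x)\psi=0$$
*is a standing wave $e^{i\Omega t}U(x)$.*

*Proof.* Now $W=a_2\rho+V$. Suppose $\rho_t\ne0$. Then $\rho=W_t/[a_2(\log\rho)_t]$ and $V$ lie in $K$. Since $V_t=0$, the denominator of $V$ and the numerator of $V''\neq0$ have only vertical factors.

Consider a non-vertical pole of $\rho$. As in Theorem 2, it has $a=-1$, $\rho_0=-2/a_2$ and $\rho_1=0$. Lemma 2(ii) gives $\operatorname{Res}(\rho\theta_x)=0$. Lemma 2(iii) then gives
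$$0=\operatorname{Res}(\rho W_x)=\rho_0V''(\varphi(t)),$$
which is the familiar Painlevé compatibility condition [6,7]. So this non-vertical irreducible divides the numerator of $V''$, which is impossible.

By Lemma 2(iv), $\rho$ has no horizontal denominator either. Hence the denominator of $W$ has only vertical factors. Since $W$ is a polynomial in logarithmic derivatives, Lemma 1(i) applies with $x$ and $t$ exchanged. It gives $W_t=0$, contrary to $\rho_t\neq0$.

Thus $\rho_t=W_t=0$. If $\rho$ were constant, Lemma 3(i) and (5) would give $V'=0$. Otherwise Lemma 3(iii), with $c=0$, completes the proof. ∎

This covers both Pöschl–Teller potentials of [3]. Their bilinear systems cannot generate moving solitons, interacting solitons or breathers of Hirota type.

## IV. DISCUSSION AND CONCLUSION

For the cubic NLSE, the solution-dependent search of [3] can be replaced by the single system (7), whose parameter is fixed by the background. For the other equations treated there, the proposed higher solutions of Hirota type do not exist. Theorem 1 also proves, within this class, the suggestion that breathers signal integrability: one exact breather, rogue wave or two-soliton solution forces $F$ to be affine. Table I collects the results.

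Some restriction on the form of the solution is necessary. For every $F$, Eq. (1) has the well-known non-travelling solution
$$\psi=t^{-1/2}\exp\Big(\frac{ix^2}{4t}+i\int F(1/t)\,dt\Big),$$
which is not of Hirota type. Our theorems make no claim about theta-function solutions, or about multi-solitons without a closed form. The condition $s^2F(s)\to0$ is used only at the start of Step 3, and we have not decided whether it can be removed.

**Table I.** Solutions of Hirota type.

| Equation | Result |
|---|---|
| Cubic NLSE | All satisfy (7) with $\lambda=a_2\rho_\infty$ |
| NLSE with non-affine $F$ as in Theorem 1, including dual nonlinearity | All are travelling waves |
| Cubic NLSE with a non-affine potential | All are standing waves |
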